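# The homotopy dimension of subsets of surfaces and manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cannon and Conner determined which codiscrete subsets of the 2-sphere, and hence which planar Peano continua, have the homotopy type of a 1-dimensional space. We solve this problem for all locally path connected subsets of a closed surface, compact or not. Our criterion extends to every dimension. It decides whether a locally $(n-2)$-connected compactum, or the complement of a 0-dimensional set, in a closed $n$-manifold has homotopy dimension less than $n$.

We also show that no Borel criterion can cover all continua: the plane continua that are homotopy equivalent to 1-dimensional spaces do not form a Borel set.

## 1. Introduction.

Let $M$ be a closed connected Riemannian $n$-manifold, $n\ge2$, and let $X$ be a proper subset of $M$. A *ball* is a closed round ball of radius less than the injectivity radius. A point $x\in X$ is *bad* if, for every ball $N$ centered at $x$, some compact subset of $X\cap\operatorname{int}N$ separates a point of $N\setminus X$ from $\partial N$. The *bad set* $B(X)$ is closed in $X$ and misses $\operatorname{int}X$. If $X$ is *codiscrete*, that is, if $M\setminus X$ is discrete, then $B(X)$ is the set of limit points of $M\setminus X$.

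Let $F$ be a closed subset of $X$. An *escape system* for $(X,F)$ assigns to each $z\in X\setminus F$ a continuum $K_z\subset M$, containing $z$ and a point of $M\setminus X$, in such a way that

**(E)** if $p_j\in K_{z_j}$ and $p_j\to x\in F$, then $z_j\to x$.

In particular, no $K_z$ meets $F$. Our main theorem says that $X$ can lose its top dimension exactly when its points can escape past the bad set.

**Characterization Theorem 1.1.** *Suppose that one of the following holds.*

*(a) $n=2$ and $X$ is locally path connected.*

*(b) $X$ is compact and $LC^{n-2}$.*

*(c) $M\setminus X$ is 0-dimensional.*

*Then the following are equivalent.*

*(i) $X$ is homotopy equivalent to a separable metric space of dimension at most $n-1$.*

*(ii) $X$ is dominated by a Hausdorff space of dimension at most $n-1$.*

*(iii) $(X,B(X))$ has an escape system.*

[Dimension means covering dimension. A space *dominates* $X$ if the identity of $X$ is homotopic to a map that factors through it. A space is $LC^k$ if each neighborhood of each point contains a smaller neighborhood whose singular spheres of dimension at most $k$ contract in the larger one.]

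The space in (i) can be taken to be a subset of $X$ in case (a), a compactum in case (b), and a strong deformation retract of $X$ in case (c).

For an example, remove from $\mathbf S^n$ a countable dense subset of the exterior of a round ball. No point inside the ball can escape, so (i) fails. Now remove also one point $a$ of the boundary of the ball. The straight segments to $a$ form an escape system, so (i) holds.

The *homotopy dimension* of $X$ is the least dimension of a Hausdorff space homotopy equivalent to $X$. Theorems 1.1 and 2.1 determine it whenever there is a bad point.

**Corollary 1.1.1.** *In cases (a), (b) and (c), if $B(X)\neq\emptyset$, then $X$ has homotopy dimension $n-1$ if (iii) holds, and $n$ otherwise.*

The bad set is compact when $X$ is compact or codiscrete. Condition (iii) then has an explicit form.

**Theorem 1.2.** *If $B=B(X)$ is compact, then (iii) is equivalent to the following pair of conditions.*

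*(1) No component of $M\setminus B$ is contained in $X$.*

*(2) If $C$ is a compact subset of an open set $N\subset M$, then only finitely many components of $N\setminus B$ both meet $C$ and are contained in $X$.*

For codiscrete subsets of $\mathbf S^2$, the equivalence of (i) with (1) and (2) is the theorem of Cannon and Conner [3, Theorem 1.1], with their null-sequence condition put in local form. Examples of planar compacta of homotopy dimension 2 had been given in [4] and [8]. Later, Conner and Kent [5] showed that the fundamental group determines the homotopy dimension of a planar Peano continuum, and Kent [10] showed that it determines the homotopy type. We know of no earlier criterion for general locally path connected planar sets, or in dimensions above 2.

The hypothesis $LC^{n-2}$ cannot be lowered to $LC^{n-3}$. For $n\ge3$, attach a null sequence of disjoint round $(n-2)$-spheres to a ball, each at one point, these points being dense in its boundary. The resulting $LC^{n-3}$ continuum has no bad points, so it satisfies (iii). But each small sphere is a retract, so every deformation fixes the boundary of the ball, and Theorem 2.2 gives homotopy dimension $n$.

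One might hope that some other criterion like (1) and (2) would cover all plane continua. No criterion that defines a Borel subset of the hyperspace of continua can do so.

**Theorem 1.3.** *For every $n\ge2$, the continua in $M$ of homotopy dimension at most $n-1$ do not form a Borel set. Those that are homotopy equivalent to a compactum of dimension at most $n-1$ form a complete analytic set.*

The following case is not settled here.

**Question 1.4.** Does Theorem 1.1 hold for all noncompact $LC^{n-2}$ sets when $n\ge3$?

Section 2 collects tools and proves Theorem 1.2. Sections 3–6 prove Theorem 1.1, in which (i) trivially implies (ii). Section 7 proves Theorem 1.3.

## 2. Basic ideas and tools.

A *deformation* of $X$ is a homotopy within $X$ that starts at the identity. The *track* of a point is its image under the whole homotopy. For sets $A_j$, we write $A_j\to x$ if each neighborhood of $x$ contains all but finitely many $A_j$. Distance to the empty set is infinite.

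We use *boundary bumping*: if $G$ is a proper open subset of a continuum $K$, then the closure of each component of $G$ meets $K\setminus G$. Our reference for dimension theory is [7]. In particular, a subset of $M$ with empty interior has dimension at most $n-1$.

The first topic is **the rigidity of the bad set**, which was established for planar sets in [3, Theorem 2.1].

**Theorem 2.1.** *Every deformation of $X$ fixes $B(X)$ pointwise. If $B(X)\ne\emptyset$, then $X$ is not dominated by a Hausdorff space of dimension at most $n-2$.*

**Proof.** Let $N$ be a ball about a bad point $x$, and let $c:M\to N/\partial N=\mathbf S^n$ collapse its exterior. Choose $q'\in\operatorname{int}N\setminus X$. A smaller ball about $x$, missing $q'$, contains a compact set $C\subset X$ that separates a point $q\notin X$ from $q'$. The map $c$ takes $X$ into $\mathbf S^n\setminus\{c(q),c(q')\}\simeq\mathbf S^{n-1}$. By Borsuk's separation theorem [7, Chapter VI], its restriction to $C$ is essential there.

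If a deformation $H$ has $H_t(x)\ne x$, choose $N$ so small that $H_t(X\cap N)$ misses $N$. Then $cH$ contracts $c|C$, a contradiction. The second assertion follows because every map from a compactum of dimension at most $n-2$ into $\mathbf S^{n-1}$ is inessential. ∎

The second topic is **a degree argument**, a relative form of the one in [3, Section 3].

**Theorem 2.2.** *Suppose that a deformation $H$ of $X$ ends at $gf$, where $f:X\to Z$, $g:Z\to X$, and $Z$ is Hausdorff with $\dim Z\le n-1$. Let $Q\subset X$ be a compact $n$-manifold, and let $\beta\subset\operatorname{int}Q$ be a ball. Then the track of some point of $\partial Q$ meets $\beta$.*

**Proof.** Restrict $g$ to the compactum $f(Q)$, which has dimension at most $n-1$. The map $g:g^{-1}(\partial\beta)\to\partial\beta$ extends to a map $g^{-1}(\beta)\to\partial\beta$. Hence $g$ is homotopic to a map missing the center $z$ of $\beta$, by a homotopy that moves only points of $g^{-1}(\beta)$.

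If no track from $\partial Q$ met $\beta$, the inclusion $(Q,\partial Q)\to(M,M\setminus\{z\})$ would thus be homotopic, as a map of pairs, to a map missing $z$. But this inclusion is nonzero on $H_n(\,\cdot\,;\mathbf Z/2)$. ∎

The third topic is **the structure of $X$ away from the bad set**. Write $O=X\setminus B(X)$. Call a ball $N$ *solid* if no compact subset of $X\cap\operatorname{int}N$ separates a point of $N\setminus X$ from $\partial N$. Every point of $O$ is the center of a solid ball, and balls within solid balls are solid.

The *hull* of a compact set $C\subset\operatorname{int}N$ is the union of $C$ with its bounded complementary domains in $\operatorname{int}N\cong\mathbf R^n$. If $N$ is solid and $C\subset X$, then the hull adds only points of $\operatorname{int}X$.

**Theorem 2.3.** *In cases (a) and (b), $O$ is an ANR. In case (c), $O$ is open in $M$.*

**Proof.** A finite-dimensional metric space that is $LC^k$ for all $k$ is an ANR [2, Chapter V]. Let $N$ be solid.

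If $n=2$, the hull of a Peano continuum is a nonseparating planar Peano continuum, and hence an absolute retract [2, Chapter V]. So every singular sphere of positive dimension in $X\cap\operatorname{int}N$ contracts there. Since $O$ is locally path connected, it is $LC^k$ for all $k$.

Suppose that $n\ge3$ and that (b) holds. For a ball $N'\subset\operatorname{int}N$, the compactum $X\cap N'$ is its own hull. By Alexander duality, its Vietoris cycles of dimension at least $n-1$ bound in it. As $O$ is $LC^{n-2}$, it is therefore locally connected in integral Vietoris homology in all dimensions. A locally compact $LC^1$ metric space with this property is $LC^k$ for all $k$, by the theorem of Hurewicz and Newman [13].

In case (c), a point outside $X$ can be separated from any closed set not containing it by a compact subset of $X$ [7, Chapter II]. So every point of $X\setminus\operatorname{int}X$ is bad. ∎

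We shall quote **two theorems about ANRs**.

**Theorem 2.4** (Toruńczyk [14, Section 2])**.** *Let $E$ be a subset of a metric ANR $O$. Suppose that each neighborhood $W$ of each point contains a neighborhood $W'$ with the following property: for every $k\ge0$, each map $(I^k,\partial I^k)\to(W',W'\setminus E)$ is homotopic, through maps of pairs into $(W,W\setminus E)$, to a map into $W\setminus E$. Then $O$ has a deformation $h$ with $h_t(O)\cap E=\emptyset$ for all $t>0$.*

**Theorem 2.5** (Lacher [11]; see also Haver [6])**.** *Let $q:P\to P'$ be a proper surjection with contractible point preimages, between finite-dimensional separable metric spaces, and suppose that $P$ is a locally compact ANR. For each open cover $\mathcal U$ of $P'$ there are a map $s:P'\to P$ and homotopies $\mathrm{id}\simeq qs$ and $\mathrm{id}\simeq sq$ whose tracks lie in members of $\mathcal U$ and of $q^{-1}\mathcal U$, respectively.*

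The last topic is **escape past a compact bad set**.

**Proof of Theorem 1.2.** An escape system clearly gives (1). If (2) fails, take distinct components $V_j\subset X$ of $N\setminus B$ and points $z_j\in V_j\cap C$. Choose an open set $N'\supset C$ with $\operatorname{cl}N'\subset N$. The continuum $K_{z_j}$ is not contained in $V_j$, so it is not contained in $N'$. By boundary bumping, it contains a point $p_j\in V_j\cap\partial N'$.

We may assume that $p_j\to p$. Then $p\in B$, since otherwise a connected neighborhood of $p$ in $N\setminus B$ would meet infinitely many $V_j$. By (E), $z_j\to p\notin C$, a contradiction.

Conversely, assume (1) and (2). Cover $M$ by finitely many compact sets having open neighborhoods of diameter less than $2^{-k}$. By (2), there is a finite set $Q_k\subset X\setminus B$ such that each point of $X\setminus B$ is joined to $Q_k\cup(M\setminus X)$ by a path in $M\setminus B$ of diameter less than $2^{-k}$. For $k\ge1$, fix such a path from each point of $Q_{k+1}$, and say that it has *level* $k$. Using (1), fix a path of level 0 in $M\setminus B$ from each point of $Q_1$ to $M\setminus X$.

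Given $z\in X\setminus B$, choose $k\geq1$ with $2^{-k}<d(z,B)/2$. Let $K_z$ consist of a path as above from $z$, continued by fixed paths of levels $k-1,k-2,\dots$ until one ends outside $X$.

Suppose that $p_j\in K_{z_j}$ and $p_j\to x\in B$. If the $p_j$ lie on the initial paths, then $d(z_j,p_j)\le d(z_j,x)/2$. If they lie on paths of levels $m_j$, then $m_j\to\infty$, because each level has only finitely many paths, and $d(z_j,p_j)\le2^{1-m_j}$. In both cases $z_j\to x$. ∎

## 3. The necessity of condition (iii) in Theorem 1.1.

We prove that (ii) implies (iii) for every $X$. Let $H$ be a deformation as in Theorem 2.2, and put $U=\operatorname{int}X$ and $B=B(X)$.

For $z\in X\setminus(U\cup B)$, let $K_z$ be a ball about $z$ of radius less than $d(z,B)/2$. It contains a point outside $X$, and these balls satisfy (E).

For $z\in U$, choose a ball $\beta_z\subset U$ about $z$ of radius less than $d(z,B)/2$. Let $P_z$ be the closure in $M$ of the set of points whose tracks meet $\beta_z$.

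The sets $P_z$ satisfy (E). Indeed, if points of $P_{z_j}$ converge to $x\in B$, then so do points whose tracks meet $\beta_{z_j}$. These tracks converge to $x$ by Theorem 2.1, and the bound on the radii gives $z_j\to x$. In particular, $P_z$ misses $B$.

Let $K$ be the component of $P_z$ that contains $\beta_z$. If $K\subset U$, then some open and closed subset of $P_z$ contains $K$ and lies in $U$. That subset has a compact manifold neighborhood $Q\subset U$ with $\partial Q\cap P_z=\emptyset$, contrary to Theorem 2.2.

So $K$ contains a point $b\notin U$. Put $K_z=K$ if $b\notin X$, and $K_z=K\cup K_b$ otherwise. Condition (E) is preserved, for if points of $K_{b_j}$ converge to $x\in B$, then so do the points $b_j\in P_{z_j}$. ∎

## 4. The sufficiency of condition (iii) in case (c).

By Theorem 2.3, case (c) follows from the next theorem with $F=B(X)$. The other two cases will be reduced to the same theorem.

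**Retraction Theorem 4.1.** *Let $F$ be a subset of $X$ with empty interior in $M$, such that $U=X\setminus F$ is open in $M$. If $(X,F)$ has an escape system, then $X$ has a strong deformation retract $Y\supset F$ with $\dim Y\le n-1$.*

**Proof.** Take a locally finite triangulation of $U$ in which every $n$-simplex $\sigma$ satisfies $\operatorname{diam}\sigma\le d(\sigma,M\setminus U)$. Call these simplices *cells*. If points of cells $\sigma_j$ converge to $x\notin U$, then $\sigma_j\to x$. Two cells are *adjacent* if they share an $(n-1)$-face. A *ray* is an infinite sequence of distinct cells, each adjacent to the next.

The strategy is the familiar one of collapsing a manifold along a dual tree. We give every cell an adjacent cell as its *parent*, without creating cycles, and collapse each cell from the face that it shares with its parent. A chain or ray is *descending* if each of its cells is the parent of the next. Let $D(\sigma)$ be the union of $\sigma$ and its descendants. The collapse will be continuous, and will stay in $X$, provided that

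**(A)** $\sigma_j\to x\in F$ implies $\operatorname{diam}D(\sigma_j)\to0$;

**(B)** every descending ray converges to a point of $F$.

**Step 1. Replacing continua by rays.** Choose a point $z_\sigma$ in each cell $\sigma$. Consider the adjacency graph of the cells that meet $K_{z_\sigma}$, and its component containing $\sigma$. If this component were finite, its union would meet $K_{z_\sigma}$ in an open and closed subset, and $K_{z_\sigma}$ would lie in $U$. So it is infinite. By König's lemma it contains a ray $\rho(\sigma)$ starting at $\sigma$. Condition (E) gives
$$\tau_j\in\rho(\sigma_j),\quad\tau_j\to x\in F\quad\Longrightarrow\quad\sigma_j\to x.\tag{$*$}$$

Call a family of cells *remote* if no sequence from it converges to a point of $F$. For $k\ge1$, let $G_k$ consist of those cells $\tau$ such that either $d(\tau,F)\ge2^{-k}$, or $\tau\in\rho(\sigma)$ for some $\sigma$ with $\operatorname{diam}(\sigma\cup\tau)\ge2^{-k}$. Every cell lies in some $G_k$, and each $G_k$ is remote by $(*)$.

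Put $S_0=\emptyset$. Given $S_k$, and given $\sigma\in G_{k+1}\setminus S_k$, let $\rho'(\sigma)$ be the part of $\rho(\sigma)$ before it first meets $S_k$; this may be the whole ray. Let $S_{k+1}$ be the union of $S_k$ and all these $\rho'(\sigma)$. The cells of $S_{k+1}\setminus S_k$ have *stage* $k$.

By $(*)$, every $S_k$ is remote. For $k\ge1$ we have $S_k\supset G_k$, so each $\rho'(\sigma)$ of stage $k$ lies within $2^{-k}$ of $z_\sigma$.

**Step 2. Assigning parents.** We use the following procedure. Suppose that the cells of a family $\Gamma$ have no parents yet, and that each finite component of $\Gamma$ is adjacent to a cell that has one.

In a finite component, direct a spanning tree toward a cell with such a neighbor, and make that neighbor the parent of this cell. In an infinite component, take a rooted spanning tree. A cell with a finite subtree above it takes its predecessor as parent. Any other cell takes one of its successors that has an infinite subtree.

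This creates no cycle. Each cell has only finitely many descendants in $\Gamma$, since they lie on its path to the root or in finite subtrees hanging from that path.

Apply the procedure first to $S_1$, whose components are infinite. Then treat the stages $k\ge1$ in order. Partition $M$ into pieces of diameter at most $2^{-k}$, colored with $c$ colors so that distinct pieces of one color are more than $3\cdot2^{-k}$ apart. A maximal separated net and a greedy coloring achieve this with $c$ depending only on $M$.

For a piece $P$, let $\Gamma_P$ be the union of the $\rho'(\sigma)$ of stage $k$ with $z_\sigma\in P$. It has diameter at most $3\cdot2^{-k}$, and the families belonging to one color are disjoint and nonadjacent. Take the colors in turn, and apply the procedure to those cells of each $\Gamma_P$ that still lack parents. Its hypothesis holds because each $\rho'(\sigma)$ is infinite or leads to $S_k$.

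Stages do not decrease along a descending chain. A descending chain within one stage is finite. Within stage $k\ge1$ it runs through at most $c$ families $\Gamma_P$, so it has diameter at most $3c\,2^{-k}$. Summing over stages, we obtain
$$\operatorname{diam}D(\sigma)\le12c\,2^{-k}\qquad\text{if }\sigma\text{ has stage }k\ge1.$$
Since the $S_k$ are remote, (A) holds.

By König's lemma, a cell has only finitely many descendants of each stage. Hence $\operatorname{diam}D(\tau)\to0$ uniformly as the depth of $\tau$ below a given cell increases. In particular, every descending ray converges, necessarily to a point outside $U$.

**Step 3. Reversing the rays that leave $X$.** Call a descending ray *stray* if its limit is not in $X$. Enumerate the cells as $\sigma_1,\sigma_2,\dots$. We choose disjoint stray rays, finitely many at each step.

At step $i$, take a depth so great that each descendant $\tau$ of $\sigma_i$ at that depth has $\operatorname{diam}D(\tau)<1/i$ and lies deeper than every descendant of $\sigma_i$ that begins an earlier chosen ray. For each such $\tau$ that begins a stray ray and is not on an earlier chosen ray, choose one stray ray beginning at $\tau$. The chosen rays are disjoint, and every stray ray beginning at $\sigma_i$ meets one of them.

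Now give each cell on a chosen ray its successor on that ray as its new parent. No cycle arises. If $\tau$ is on no chosen ray, its new descendants are old descendants, and they are on no chosen ray. If $\tau$ is on a chosen ray beginning at $\tau_0$, its new descendants lie in the old $D(\tau_0)$. Each chosen ray is remote, so (A) persists.

A new descending ray spends only finitely many steps on chosen rays. Its tail is an old descending ray that meets no chosen ray, and so is not stray. This gives (B).

For each cell, the sets $D(\tau)$ still shrink uniformly with depth. Otherwise König's lemma would give a descending ray along which their diameters stay bounded below, contrary to (A) and (B).

**Step 4. The collapse.** Let $\varphi_\sigma$ be the face that $\sigma$ shares with its parent, let $\Lambda_\sigma$ be the union of its other faces, and put $\sigma^\circ=\sigma\setminus\Lambda_\sigma$. The sets $\sigma^\circ$ are disjoint. Put $Y=X\setminus\bigcup\sigma^\circ$. It lies in the union of $F$ and the $(n-1)$-skeleton, so it has empty interior, and $\dim Y\le n-1$.

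Fill $\sigma$ with the segments parallel to the line from the barycenter of $\varphi_\sigma$ to the opposite vertex. Each segment ends in $\Lambda_\sigma$, either in $Y$ or in the interior of $\varphi_\tau$ for a child $\tau$. Since the parent graph is a forest, we can give the cells integer heights $h(\sigma)$, each child having height one more than its parent.

Define $R_t:X\to X$ for $-\infty\le t\le\infty$ as follows. Points of $Y$ never move. A point of $\sigma^\circ$ rests until time $h(\sigma)$, and then slides along its segment to $\Lambda_\sigma$ in unit time. If it lands on the parent face of a child, it continues in the same way. It stays in $\operatorname{cl}D(\sigma)$, and it either stops in $Y$ or, by (B), converges to a point of $F$. This defines $R_\infty$.

Near a point of $U$, and up to any finite time, $R$ is a finite succession of elementary collapses, and so is continuous. The convergence as $t\to\infty$ is locally uniform on $U$, by the last paragraph of Step 3. Continuity at points of $F$ follows from (A). Thus $R$ is a strong deformation retraction onto $Y$. ∎

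**Remark 4.2.** Each segment of $\sigma^\circ$ continues exactly one segment of the parent of $\sigma$. So $X\setminus Y$ is a disjoint union of *lines*, formed by continuing segments in both directions. A line meets each cell in at most one segment. The track of $p\notin Y$ consists of the part of its line from $p$ onward, together with $R_\infty(p)$.

## 5. The sufficiency of condition (iii) in case (a).

Put $U=\operatorname{int}X$, $B=B(X)$ and $O=X\setminus B$. A *local cut point* of $X$ is a point whose removal disconnects some connected open neighborhood of it in $X$. Let $E$ be the set of points of $O\cap\partial U$ that are not local cut points. We show that deleting $E$ preserves the homotopy type and opens enough exits for Theorem 4.1 to apply.

**Step 1. The inclusion $X\setminus E\to X$ is a homotopy equivalence.** We check the hypothesis of Theorem 2.4 for the ANR $O$. Let $W=X\cap\operatorname{int}N$, where $N$ is a small solid ball about the given point, and let $W'\subset W$ be a path connected open neighborhood of that point. Singular spheres of positive dimension contract in $W$. For $k\ge1$ it therefore suffices to extend the boundary values to a map into $W\setminus E$.

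For $k=0$, any point of $W'\cap E$ is joined in $W'$ to a point of $U$. For $k\ge2$, the hull of the image of $\partial I^k$ is an absolute retract in $W\setminus E$.

For $k=1$, join two distinct points of $W'\setminus E$ by an arc $\gamma\subset W'$. By the Schoenflies theorem, we may identify $\operatorname{int}N$ with the plane so that $\gamma=[0,1]\times\{0\}$. A point $e\in\gamma\cap E$ is not a local cut point, so some arc in $W\setminus\{e\}$ meets $\gamma$ only in its ends, which lie on opposite sides of $e$. With part of $\gamma$, this arc bounds an open disk, which lies in $U$. Hence an upper or a lower open half-disk centered at $e$ lies in $U$.

Let $a(t)$ be the supremum of the radii, at most 1, of the upper open half-disks in $U$ centered at $(t,0)$, with $a(t)=0$ if there are none. Define $b(t)$ likewise with lower half-disks. Both functions are continuous. Consider the graph of
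$$u(t)=t(1-t)\bigl(a(t)-b(t)\bigr).$$
Where $u(t)\ne0$, the graph lies in $U$. Where $u(t)=0$ and $0<t<1$, either $a(t)=b(t)=0$, so that $(t,0)\notin E$, or both are positive, so that $(t,0)\in U$. The graph is the required path.

Let $h$ be given by Theorem 2.4. Choose a continuous function $\delta:O\to(0,1]$ such that the track of $p$ up to time $\delta(p)$ has diameter less than $d(p,B)$. Then $h(p,t\delta(p))$ extends by the identity on $B$ to a deformation of $X$. It preserves $X\setminus E$ and ends in $X\setminus E$, which proves the claim.

**Step 2. Finding exits.** Call a point of $\partial U$ *accessible* if it is the end of an arc that otherwise lies in $U$.

Only countably many local cut points are accessible. To see this, fix a countable base of connected open subsets of $X$. Each accessible local cut point $b$ disconnects some basic set $G$ and lies in the closure of a component $\Omega$ of $U\cap G$. There are countably many pairs $(G,\Omega)$. Fix one, and for each corresponding $b$ choose a component $C_b$ of $G\setminus\{b\}$ that misses $\Omega$.

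If $b'\ne b$, then $\Omega\cup\{b'\}$ is connected and misses $b$, so $b'\notin C_b$. Then $C_b\cup\{b\}\cup\Omega$ is connected and misses $b'$, so it misses $C_{b'}$. The nonempty open sets $C_b$ are thus disjoint, and hence countable in number.

Now suppose that an arc $\lambda$ lies in $U$ except for its end $b\in O\cap\partial U$. Every small circle about $b$ meets $\lambda$. None lies in $U$, since its inside would then lie in $X$ and $b$ would belong to $U$. Follow each circle from $\lambda$ to its first point outside $U$. This gives uncountably many accessible points near $b$, none of them bad. One of them therefore lies in $E\cup(M\setminus X)$.

**Step 3. An escape system for the smaller set.** Put $X_0=X\setminus E$ and $F=X_0\setminus U$. Triangulate $U$ as in Section 4. Call a cell *loose* if the number $d_\sigma=d(\sigma,M\setminus U)$ is less than $d(\sigma,B)$.

A shortest geodesic from a loose cell to $M\setminus U$ ends outside $B$. By Step 2, there is a continuum $L_\sigma\supset\sigma$ of diameter at most $3d_\sigma$ that lies in $U$ except for one point outside $X_0$. If points of $L_{\sigma_j}$ converge to $x\in F$, then no cell occurs infinitely often. Hence $d_{\sigma_j}\to0$, and $\sigma_j\to x$.

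Let $\Phi$ be the union of the loose cells; it is closed in $U$. All cells sufficiently near a point of $O\setminus U$ are loose. Hence $\operatorname{cl}(U\setminus\Phi)$ misses $O\setminus U$.

Let $\{K_z\}$ be an escape system for $(X,B)$. For $z\in\Phi$, let $K'_z=L_\sigma$, where $\sigma$ is a loose cell containing $z$. For $z\in U\setminus\Phi$, let $J_z$ be the closure of the component of $z$ in $K_z\cap(U\setminus\Phi)$. It misses both $B$ and $O\setminus U$. By boundary bumping, it either contains a point outside $X$ or meets a loose cell $\sigma$. Put $K'_z=J_z$ or $K'_z=J_z\cup L_\sigma$, accordingly.

Suppose that points of $K'_{z_j}$ converge to $x\in F$. If the $z_j$ lie in $\Phi$, then $z_j\to x$ by the property of the $L_\sigma$. If they do not, that property shows that points of $J_{z_j}$ converge to $x$. Then $x\in\operatorname{cl}(U\setminus\Phi)$, so $x\in B$, and $z_j\to x$ by (E).

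Thus $(X_0,F)$ has an escape system. Theorem 4.1 and Step 1 complete the proof in case (a). ∎

## 6. The sufficiency of condition (iii) in case (b).

Put $B=B(X)$ and $O=X\setminus B$. We thicken $X$ to a set covered by Theorem 4.1, and then shrink the pieces of tracks that lie in $X$. This decomposition is modeled on the vertical decomposition of [3, Section 5].

**Step 1. Thickening $X$.** Take a locally finite cover of $M\setminus B$ by balls $\beta$ with $\operatorname{diam}\beta\le d(\beta,B)$. Choose a point of $\beta\setminus X$ whenever there is one, and let $\Delta$ be the set of chosen points. It is closed in $M\setminus B$.

By Theorem 2.3, there are an open neighborhood $V$ of $O$ in $M\setminus(B\cup\Delta)$ and a retraction $\pi:V\to O$. Shrinking $V$, we may assume that $d(\pi(p),p)<d(p,B)$. Then $\pi$ extends to a retraction of $X'=B\cup V$ onto $X$.

For $z\in O$, enlarge $K_z$ by a ball of the cover that contains a point of $K_z\setminus X$. For $z\in V\setminus X$, use a ball of the cover that contains $z$. These continua meet $\Delta$ and form an escape system for $(X',B)$. Let $R$ be the deformation retraction of $X'$ onto $Y$ constructed in Section 4, and put $r=R_\infty$.

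**Step 2. The quotient.** Let $A$ be the closed set of points of $X$ whose $R$-tracks lie in $X$. It contains $X\cap Y$, and hence $B$. Declare $p\sim p'$ if both points lie in $A$ and $r(p)=r(p')$, or if $R$ carries one to the other without leaving $X$. By compactness, this relation is closed.

By Remark 4.2, it is an equivalence relation with two kinds of classes. The classes $A\cap r^{-1}(y)$ are contracted in themselves by $R$. Every other class is a maximal interval of a line contained in $X$. Such a class is a compact subset of $V$, so it meets only finitely many cells and is an arc or a point. Thus the quotient map $q:X\to Z$ onto the compactum $Z=X/{\sim}$ has contractible point preimages.

We claim that $\dim Z\le n-1$. The map $r$ induces an embedding of $q(A)$ in $Y$. For a cell $\sigma$, let $Z_\sigma$ be the compactum obtained from $X\cap\sigma$ by shrinking the components of its intersections with the segments of $\sigma$. It maps to $\varphi_\sigma$ with totally disconnected point preimages, so $\dim Z_\sigma\le n-1$ [7, Theorem VI 7].

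By Remark 4.2, the natural map $Z_\sigma\to Z$ is one-to-one over $Z\setminus q(A)$. Hence this open set is a countable union of relatively closed sets of dimension at most $n-1$. The sum theorem proves the claim.

**Step 3. The map $q$ is a homotopy equivalence.** The maps $H_t=\pi R_t|X$ form a deformation of $X$ that agrees with $R$ on $A$. Put $e=H_\infty$. For $x\in B$, the deformation $H$ preserves the class of $x$, and $e$ sends that class to $x$. By compactness,
$$q(p_j)\to q(x)\quad\Longrightarrow\quad e(p_j)\to x\ \text{ and }\ qH_t(p_j)\to q(x)\text{ uniformly in }t.\tag{$**$}$$

Apply Theorem 2.5 to $q$ over $Z\setminus q(B)$, whose preimage is an open subset of $O$. Use a cover whose members have diameters less than their distances to $q(B)$. Let $s_0$ be the resulting map. Define $s:Z\to X$ by $s=es_0$ off $q(B)$ and by $s(q(x))=x$ for $x\in B$. It is continuous by $(**)$.

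Composing the homotopy $\mathrm{id}\simeq s_0q$ with $e$ gives $e\simeq sq$ off $q^{-1}q(B)$. By $(**)$, this homotopy extends over $q^{-1}q(B)$ by remaining equal to $e$ there. Hence $sq\simeq e\simeq\mathrm{id}_X$.

Off $q(B)$ we have the homotopy $\mathrm{id}\simeq qs_0$, followed by the homotopy $qH_ts_0$ from $qs_0$ to $qs$. Both extend by the identity on $q(B)$, the first by the choice of cover and the second by $(**)$. Hence $qs\simeq\mathrm{id}_Z$.

This completes the proof of Theorem 1.1. ∎

## 7. Proof of Theorem 1.3.

A *tree* is a nonempty set of finite sequences of nonnegative integers that is closed under taking initial segments. The trees having an infinite branch form a complete analytic subset of the space of trees [9, Theorem 27.1]. Encoding trees by zigzags in a compactum is an established method; see Becker [1] for path connectedness. Here the zigzags will control the only possible exit from a square.

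**The construction of the continuum $X_T$.** For $j\ge0$, let $I_j=[3-2^{-j},\,3-2^{-j-1}]$. For a sequence $m$ of nonnegative integers, let $\zeta_m:[1,3]\to[1,3]$ fix $[1,2]$ and the point 3, and run back and forth across each $I_j$ in $2m(j)+1$ equal linear laps. Finite sequences are padded with zeros. Pointwise convergence of the sequences gives uniform convergence of these maps.

For a tree $T$ and $k\ge1$, let $\Sigma_k$ consist of the sequences formed by appending the entry $k$ to a member of $T$ of length at most $k$ whose entries are all less than $k$. This set is finite and nonempty. Put $y_k=2^{-k}$. The $k$th *lane* consists of the segments $[0,1]\times\{y_k\}$ and $\{1\}\times[y_k,3y_k/2]$, together with the arcs
$$Z_{k,s}=\{(\zeta_s(u),\ell_{k,s}(u)):1\le u\le3\},\qquad s\in\Sigma_k.$$
Here the $\ell_{k,s}$ are strictly increasing affine functions with disjoint ranges in $[y_k,3y_k/2]$, chosen in advance for all possible $s$.

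Let $Q=[0,1]\times[-1,0]$. In the open lower half-plane, fix a null sequence of disjoint disks, each meeting $Q$ in one point, these points being dense in the left, right and bottom sides. Let $X_T$ be the union of $Q$, the boundary circles of these disks, all the lanes, and the segments $[1,3]\times\{0\}$ and $\{3\}\times[0,1]$.

This is a continuum. It depends continuously on $T$, because each lane depends on only finitely much of $T$ and the lanes converge to $[0,3]\times\{0\}$.

**Claim 1.** *If $T$ has no infinite branch, then no deformation of $X_T$ moves a point of $\partial Q$ into $\operatorname{int}Q$.*

**Proof.** The left, right and bottom sides consist of bad points, so they are fixed. Suppose that a deformation carries a top point $(x,0)$ into $\operatorname{int}Q$. It then does the same to $(x,y_k)$ for all large $k$.

A path can leave the $k$th lane only at the far end of an arc $Z_{k,s}$. So the track of $(x,y_k)$ traverses some entire arc $Z_{k,s_k}$, and its first coordinate crosses $I_j$ at least $2s_k(j)+1$ times. By uniform continuity of the deformation, $s_k(j)$ is bounded in $k$ for each $j$.

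Since the last entry of $s_k$ is $k$, the lengths of the $s_k$ tend to infinity. A pointwise convergent subsequence therefore converges to an infinite branch of $T$. ∎

**Claim 2.** *If $T$ has an infinite branch $m$, then $X_T$ is homotopy equivalent to a 1-dimensional continuum.*

**Proof.** Let $s_k\in\Sigma_k$ come from the longest permitted initial segment of $m$. Then $s_k\to m$ pointwise. Put
$$C=\{0,y_1,y_2,\dots\},\qquad W=X_T\setminus\operatorname{int}Q,\qquad A=W\setminus\bigl((\tfrac13,\tfrac23)\times C\bigr).$$

For $c\in C$ we define a path $\gamma_c$ in $A$ from $(\frac23,c)$ to $p=(3,0)$. For $c=y_k$, it runs right to the vertical segment of the lane, up to $Z_{k,s_k}$, along that arc, and down to $p$. For $c=0$, it runs right to $(1,0)$, pauses, follows $(\zeta_m(u),0)$, and pauses again. Since $\zeta_{s_k}\to\zeta_m$ uniformly, these paths depend continuously on $c$.

Form the 1-dimensional continuum $A'$ by attaching to $A$ a cone with base $\{\frac13\}\times C$. Form $W'$ from $A'$ by adding an arc $\alpha$ from the cone vertex to $p$. Map $W$ to $W'$ by the identity on $A$, sending each segment $[\frac13,\frac23]\times\{c\}$ along the cone line of $c$, then along $\alpha$, and then backward along $\gamma_c$.

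This map is a homotopy equivalence. An inverse sends $\alpha$ to $p$, and sends the cone line of $c$ along the corresponding segment followed by $\gamma_c$. Both composites deform to the identity by canceling the backtracks along the $\gamma_c$ and sliding along $\alpha$.

The image of the loop $\partial Q$ runs over $\alpha$ exactly once and otherwise lies in $A'$. Homotopy equivalences extend over attached cells [12, Lemma 3.7], so $X_T$ is homotopy equivalent to $W'$ with a 2-cell attached along this loop. That cell collapses from its free edge $\alpha$, leaving $A'$. ∎

**Completion of the proof.** For $n=2$, place $X_T$ in a chart of $M$. If $T$ has no infinite branch, Claim 1 and Theorem 2.2 show that $X_T$ has homotopy dimension 2.

For $n\ge3$, use $X_T\times\mathbf S^{n-2}\subset\mathbf R^2\times\mathbf S^{n-2}\subset\mathbf R^n$. A deformation of this product, restricted to a slice and then projected, is a deformation of $X_T$. So if $T$ has no infinite branch, Theorem 2.2 applied to $Q\times\mathbf S^{n-2}$ gives homotopy dimension $n$. If $T$ has an infinite branch, the product is homotopy equivalent to the $(n-1)$-dimensional continuum $A'\times\mathbf S^{n-2}$.

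Thus the trees with an infinite branch reduce continuously to each of the two sets in Theorem 1.3, and neither set is Borel.

Finally, the second set is analytic. It is defined by the existence of a closed subset of the universal $(n-1)$-dimensional Menger compactum, two maps, and two homotopies. When the maps and homotopies are coded by their compact graphs, the required relations are Borel. ∎
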